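\documentclass[11pt, letterpaper, onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}{\bf Lemma}[section]
\newtheorem{corollary}{\bf Corollary}[section]
\def\mX{\mathcal{X}}
\def\mY{\mathcal{Y}}
\def\mZ{\mathcal{Z}}
\def\mT{\mathcal{T}}
\def\mQ{\mathcal{Q}}
\def\mW{\mathcal{W}}
\def\mR{\mathcal{R}}
\def\mF{\mathcal{F}}
\def\mD{\mathcal{D}}
\def\mJ{\mathcal{J}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\eps{\epsilon}

\begin{document}
\title{The Slepian--Wolf region of arbitrarily varying correlated sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the lossless compression of correlated sources by separate deterministic encoders when an adversary can change the joint distribution from letter to letter. Ahlswede's paper `Coloring hypergraphs', 1979--80, solves this problem for two encoders under a condition of entropy positiveness. We solve it with no condition on the source, for any number of encoders and with side information at the decoder. The rate region is the intersection of the worst-case Slepian--Wolf region with the zero-error regions of finitely many confusability relations, one for each set of encoders. For a single encoder, the optimal rate is the larger of a conditional entropy and the Witsenhausen rate of a graph.

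We also show that the region stays the same, and the error probability can be made exponentially small, when the adversary adapts to the past of the source and foresees its own options for $o(n)$ steps in a block of length $n$. An example shows that any linear amount of lookahead can shrink the region. Finally, we give classes of sources, among them all pairs of binary sources, for which the region has a single-letter form.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

The Slepian--Wolf theorem \cite{SW} says that sensors which cannot talk to each other can still compress their readings to the joint entropy. Each sensor reports the bin in which its sequence lies, and the decoder looks for a plausible tuple of sequences in the reported bins. Some plausible tuples do share their bins with others. The scheme works because a random source seldom produces one of them.

Now suppose that the environment of the sensors is under the control of an opponent who knows the code. The opponent can make the readings less correlated, and the rates must be raised to allow for the worst correlation. A second danger appears if the opponent can make some readings deterministic. It can then dictate those readings and aim them at a collision. It can also combine the two abilities, for instance by letting the source run randomly for a while, observing the result, and choosing the remaining letters so as to complete a collision.

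The first danger is measured by entropies and the second by graph colorings. The question is how much rate is needed to guard against both, and against everything in between. We show that any rates that suffice for each danger separately suffice for all of their combinations.

\subsection{Zero error in adversarial coding}

Adversarial problems with vanishing error often contain zero-error problems. Ahlswede \cite{Ahl70} observed that the capacity of an arbitrarily varying channel under deterministic codes and maximal error includes Shannon's zero-error capacity. That capacity was found for binary outputs by Ahlswede and Wolfowitz \cite{AW}. Csisz\'ar and K\"orner \cite{CK} found it for a wider class of channels, using the graph in which two inputs are adjacent when the jammer can give them the same output distribution. Our confusability relations are the analogues of this graph for sources.

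Zero-error source coding with side information begins with Witsenhausen \cite{Wit}, and the version with two encoders is studied by Koulgi, Tuncel, Regunathan and Rose \cite{KTRR}. Simonyi \cite{Sim}, using a theorem of Gargano, K\"orner and Vaccaro \cite{GKV}, proved that one encoder can serve several zero-error decoders at the largest of their individual rates. Lemma \ref{lem:chain} below extends this principle to several encoders, and our main theorem extends it to a mixture of zero-error and probabilistic requirements.

Several other known ideas enter the proof. The code has a block Markov structure, as in \cite{CEG}. List decoding followed by pairwise comparison of the candidates is a standard device for arbitrarily varying channels \cite{CK,ZJB}. List decoding a prefix and resolving the list with the suffix is used against causal jammers, with stochastic encoders, in \cite{CJL,ZJLS}. Our bound on list sizes adapts the linear independence argument of Zyablov and Pinsker \cite{ZP}. The new ingredient is a hash for which the last differences between the source sequence and any competitor are determined, up to a bounded number of possibilities, \emph{before they occur}. This takes the place of randomness at the encoders.

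\subsection{Results and organization of paper}

Section \ref{sec:setup} defines the model and reviews what is known. Section \ref{sec:main} gives the rate region in Theorem \ref{thm:main}. The theorem covers Ahlswede's oblivious adversary, an adaptive adversary, and an adversary with sublinear lookahead. Section \ref{sec:linear} shows that it fails for linear lookahead. Section \ref{sec:examples} works out examples, Section \ref{sec:computing} gives cases in which the region is a single-letter polyhedron, and Section \ref{sec:conclusion} concludes. The proof of Theorem \ref{thm:main} is in the appendix.

The region involves zero-error quantities for which no general closed form is known, and we do not supply one. Any answer must involve them, since the Witsenhausen rate of every graph is the optimal rate of some source in the model.

\section{Problem Setup} \label{sec:setup}

\subsection{Notation}

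There are $m$ encoders, with finite alphabets $\mX_1,\ldots,\mX_m$. The decoder has side information in a finite alphabet $\mY$; the case of no side information is $|\mY|=1$. Let $\mZ=\mX_1\times\cdots\times\mX_m\times\mY$. The letter $D$ always denotes a nonempty subset of $\{1,\ldots,m\}$. We split $z\in\mZ$ as $(x_D,z_{-D})$, where $x_D\in\mX_D=\prod_{i\in D}\mX_i$, and $z_{-D}\in\mZ_{-D}$ consists of $y$ and the $x_i$ with $i\notin D$. Strings are written in boldface, and $\delta_a$ is the point mass at $a$. Logarithms are to base $2$ except in the appendix.

For a graph $G$, the strong power $G^k$ joins two distinct strings of $k$ vertices if they are equal or adjacent in every position. With $\chi$ denoting chromatic number, the Witsenhausen rate of $G$ is
\begin{equation}
R_W(G)=\lim_{k\to\infty}\frac1k\log\chi(G^k)=\inf_k\frac1k\log\chi(G^k).
\end{equation}
We set $R_W(G)=0$ if $G$ has no vertices.

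\subsection{Arbitrarily varying correlated sources}

We call the adversary the switcher. Its options at time $t$ may depend on a random \emph{context} $T_t$. The contexts $T_1,T_2,\ldots$ are IID with distribution $\alpha$ on a finite set $\mT$. For each $\tau\in\mT$ there is a nonempty compact convex set $\mQ_\tau$ of distributions on $\mZ$. Let
\begin{equation}
\mQ=\Big\{\sum_{\tau\in\mT}\alpha(\tau)p_\tau:\ p_\tau\in\mQ_\tau\text{ for all }\tau\Big\}.
\end{equation}

A \emph{switcher with lookahead} $\ell\ge0$ has private randomness $U$, independent of the contexts. At time $t$ it chooses $q_t\in\mQ_{T_t}$ as a function of $U$, the contexts $T_1,\ldots,T_{t+\ell}$ and the past outputs $Z_1,\ldots,Z_{t-1}$. Given $U$, all the contexts and the past outputs, the output $Z_t\in\mZ$ has distribution $q_t$.

An \emph{oblivious} switcher fixes $p_1,\ldots,p_n\in\mQ$ in advance, writes $p_t=\sum_\tau\alpha(\tau)p_{t,\tau}$, and plays $q_t=p_{t,T_t}$. It needs only $\ell=0$, and its outputs are independent with distributions $p_1,\ldots,p_n$.

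Three familiar adversaries are special cases.
\begin{itemize}
\item Let $|\mT|=1$ and let $\mQ$ be the convex hull of finitely many distributions, called states. The oblivious switcher gives Ahlswede's model \cite{Ahl79}. Indeed, the error probability is affine in each $p_t$, so it is largest when every $p_t$ is a state.
\item For the same $\mQ$, the general switcher is the adaptive one of Berger's source coding game \cite{Berger}.
\item Let $T_t$ be the set of letters produced at time $t$ by some memoryless subsources, and let $\mQ_\tau$ consist of all distributions on $\tau$. This is the cheating switcher of Palaiyanur, Chang and Sahai \cite{PCS}. Our $\ell=0$ is their one-step lookahead.
\end{itemize}

A code of length $n$ consists of deterministic encoders $f_i:\mX_i^n\to\{1,\ldots,M_i\}$ and a decoder. The decoder sees the $m$ messages and the side information string, and it errs unless it recovers all $m$ source strings. The contexts are not given to the encoders or the decoder. The switcher knows the code. A vector $(R_1,\ldots,R_m)$ is \emph{$\eps$-achievable} against a class of switchers if some sequence of codes satisfies
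\begin{equation}
\limsup_{n\to\infty}\frac1n\log M_i\le R_i\ \text{ for all } i,\qquad
\limsup_{n\to\infty}\ \sup_{\text{switchers}}P(\text{error})\le\eps .
\end{equation}

\subsection{Entropy constraints and zero-error constraints}

Each set $D$ of encoders gives rise to a number and a relation. The number is
\begin{equation}
H_D=\max_{p\in\mQ}H_p(X_D\mid Z_{-D}).
\end{equation}
The worst-case Slepian--Wolf region is the polyhedron
\begin{equation}
\mR_{SW}=\Big\{(R_1,\ldots,R_m):\ \sum_{i\in D}R_i\ge H_D\text{ for all }D\Big\}.
\end{equation}

For $a\in\mX_D$, let $\mW_D(a)$ be the set of distributions $w$ on $\mZ_{-D}$ with $\delta_a\times w\in\mQ$. It describes what the other terminals can be shown while the encoders in $D$ are held at $a$, and it may be empty. We call $a$ and $a'$ \emph{confusable}, and write $a\sim_D a'$, if
\begin{equation}
\mW_D(a)\cap\mW_D(a')\ne\emptyset .
\end{equation}
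Thus $a\sim_D a$ exactly when $\mW_D(a)\ne\emptyset$. Two strings in $\mX_D^k$ are confusable if their letters are confusable in every position.

Maps $\phi_i:\mX_i^k\to\{1,\ldots,M_i\}$ \emph{separate} $D$ if, for any two distinct confusable strings $\x_D,\x'_D\in\mX_D^k$, there is an $i\in D$ with $\phi_i(\x_i)\ne\phi_i(\x_i')$. The \emph{zero-error region} $\mR^0_D$ consists of the vectors $(R_1,\ldots,R_m)$ such that for every $\gamma>0$ there are a $k$ and maps separating $D$ with $\log M_i\le k(R_i+\gamma)$ for all $i$. It depends on the source only through the finite relation $\sim_D$, and it asks nothing of the rates outside $D$ except that they be nonnegative.

Let $G_i$ be the graph on $\{a\in\mX_i:\mW_{\{i\}}(a)\neq\emptyset\}$ that joins distinct confusable letters. A map separates $\{i\}$ exactly when it properly colors $G_i^k$. Hence $\mR^0_{\{i\}}$ is given by $R_i\ge R_W(G_i)$.

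\subsection{Literature Review}

\paragraph{One IID source}
If $\mQ$ is a single distribution, the rate region is $\mR_{SW}$, by Slepian and Wolf \cite{SW} and, for more than two encoders, Cover \cite{Cover}.

\paragraph{One encoder and no side information}
Berger \cite{Berger} showed that the rate-distortion function against an adaptive switcher is the largest IID rate-distortion function over $\mQ$. Palaiyanur, Chang and Sahai \cite{PCS} proved the same with contexts, even under unlimited lookahead. In this setting only the type of the output matters.

\paragraph{Entropy positive sources}
For two encoders and an oblivious switcher, Ahlswede \cite{Ahl79} proved that the region is $\mR_{SW}$, provided that $H(X_1|X_2)$ and $H(X_2|X_1)$ are positive in every state. Le Treust and Lasaulce \cite{LL} treat another special class of sources, defined by what they call orthogonal deviations. We know of no earlier characterization for general sources, nor of one for separate encoders and an adaptive switcher.

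\paragraph{Deterministic states}
If every state is a point mass, then the error probability for each state sequence is $0$ or $1$. The problem is then the fixed-length zero-error problem of \cite{Wit,KTRR}, and $\mR_{SW}$ need not be achievable.

\section{The rate region for sublinear lookahead} \label{sec:main}

\begin{theorem}\label{thm:main}
Let $0\le\eps<1/2$ and $\ell(n)=o(n)$. Against oblivious switchers, and also against all switchers with lookahead $\ell(n)$, the set of $\eps$-achievable rate vectors is
\begin{equation}
\mR^\ast=\mR_{SW}\cap\bigcap_D\mR_D^0 .
\end{equation}
Moreover, for every $(R_1,\ldots,R_m)\in\mR^\ast$ and $\gamma>0$ there is a $c>0$ with the following property. For all large $n$, some code of length $n$ has rates at most $R_i+\gamma$ and error probability at most $2^{-cn}$ against every switcher with lookahead at most $cn$.
\end{theorem}

{\em Remarks:}
\begin{itemize}
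\item Each constraint comes from a simple attack. The switcher either plays one distribution throughout, or holds one set of encoders at chosen letters throughout. Mixing these attacks, even adaptively, costs the coder no further rate.
\item For two encoders and no side information, let $E$ be the set of pairs whose point masses lie in $\mQ$. The region is then given by the three Slepian--Wolf inequalities, the two inequalities $R_i\ge R_W(G_i)$, and the requirement that the rates suffice for zero-error coding of all strings in $E^n$.
\end{itemize}

\begin{IEEEproof}
The full proof is in Appendix \ref{app:main}; here is the plan of the direct part. The block is cut into a fixed number of long frames. For a frame, each encoder computes a zero-error description $\Phi$ and a hash $h$ of the same length. Sending both would double the rate. It sends instead the sum of $\Phi$ of each frame and $h$ of the next one.

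The decoder reads these sums twice. Going forward, it uses the hashes to form a list of bounded size for every frame. Going backward, it knows the next frame, so it can subtract the hash and obtain $\Phi$. Two candidates with the same $\Phi$ have nonconfusable letters in every short segment in which they differ. The decoder looks at the last few such segments, a small constant fraction of the frame. There it finds a set of positions on which the two candidates cannot both have a type close to $\mQ$.

It remains to show that the true frame passes these tests, although the positions tested depend on the frame itself. The hash is linear in an encoding of the segments as unit vectors, and its lists stay bounded under sparse perturbations. It follows that the tested positions belong to a bounded family that is determined before the first of them occurs. A martingale bound then applies.
\end{IEEEproof}

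\begin{corollary}\label{cor:one}
If no distribution in $\mQ$ makes two of $X_1,\ldots,X_m$ constant, then $\mR^\ast$ consists of the points of $\mR_{SW}$ with $R_i\ge R_W(G_i)$ for all $i$. In particular, for one encoder the optimal rate is always
\begin{equation}\label{eqn:one}
\max\Big\{\max_{p\in\mQ}H_p(X_1\mid Y),\ R_W(G_1)\Big\}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
For $|D|\ge2$ all the sets $\mW_D(a)$ are empty, so constant maps separate $D$.
\end{IEEEproof}

\section{Linear lookahead} \label{sec:linear}

For one encoder without side information, the amount of lookahead does not affect the rate \cite{PCS}. With side information it can, and the hypothesis $\ell(n)=o(n)$ cannot be relaxed to any linear bound.

\begin{theorem}\label{thm:linear}
There is a source with one encoder and $\mR^\ast=[1/2,\infty)$ such that, for every $\theta\in(0,1]$ and $\eps<1/2$, no rate below
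\begin{equation}
R_\theta=\frac12+\frac\theta2\log\frac32
\end{equation}
is $\eps$-achievable against switchers with lookahead $\lfloor\theta n\rfloor$.
\end{theorem}

\begin{IEEEproof}
Let $\mX_1=\{1,2,3\}$ and let $\mY$ consist of its subsets of size one or two. The context is uniform on $\{1,2\}$, and $\mQ_\tau$ consists of all distributions on pairs $(x,y)$ with $x\in y$ and $|y|=\tau$. Then $H_{\{1\}}=1/2$. Every $w\in\mW_{\{1\}}(a)$ gives mass $1/2$ to $\{a\}$ and none to the other singletons. So $G_1$ has no edges, and $\mR^\ast=[1/2,\infty)$.

Fix a code with $M$ messages and let $n_1=n-\lfloor\theta n\rfloor$. Given the contexts, let $A$ be the set of strings $\x$ with $x_t=1$ when $T_t=1$, and $x_t\in\{1,2\}$ when $T_t=2$ and $t\le n_1$. By the law of large numbers, $\frac1n\log|A|\to R_\theta$ in probability. Match the strings of $A$ in pairs with equal messages, leaving at most $M$ unmatched.

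Whenever $T_t=1$, the switcher outputs $(1,\{1\})$. When $T_t=2$ and $t\le n_1$, it outputs $y_t=\{1,2\}$ and a uniform $x_t\in y_t$. At time $n_1+1$ it knows all $n$ contexts. It privately draws the rest of $\x$ uniformly, so that $\x$ is uniform on $A$ given the contexts. Let $\x'$ be the partner of $\x$, or $\x$ itself if there is none. When $T_t=2$ and $t>n_1$, it outputs $x_t$ together with the first two-element set, in a fixed order, that contains both $x_t$ and $x_t'$.

Partners produce the same message and the same side information, so at most one of them is decoded correctly. The error probability is therefore at least $\frac12\E[(1-M/|A|)^+]$. This tends to $1/2$ at every rate below $R_\theta$.
\end{IEEEproof}

\section{Examples} \label{sec:examples}

In this section $|\mT|=1$ and $\mQ$ is the convex hull of the listed states.

\subsection{An arbitrary graph}
Let $G$ be a graph without isolated vertices. Let $\mX_1$ be its vertex set and $\mY$ its edge set, and let the states be the point masses at pairs $(x,y)$ with $x\in y$. Then $G_1=G$ and $H_{\{1\}}=1\le R_W(G)$, so (\ref{eqn:one}) equals $R_W(G)$, as it must. For the triangle the optimal rate is $\log3$, while the entropy constraint asks for only one bit.

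\subsection{The pentagon with erasures}
Take $G$ to be the pentagon, and in every state replace the edge $y$ by an erasure symbol with probability $\lambda\in(0,1)$. No state is now a point mass, and no state has $H(X_1|Y)>0$. Two distinct vertices are still confusable exactly when they share an edge. The pentagon has Witsenhausen rate $\frac12\log5$ \cite{Wit,Lov}. Also $H(X_1|Y)\le\lambda\log5+(1-\lambda)$, with equality for the uniform mixture of the states. The optimal rate is therefore
\begin{equation}
R(\lambda)=\max\Big\{\frac12\log5,\ 1+\lambda\log\frac52\Big\}.
\end{equation}
Erasures cost nothing until $\lambda$ reaches $\log(5/4)/(2\log(5/2))\approx0.122$. Beyond that point, the ability of the switcher to dictate the source string costs nothing.

Suppose next that the edge or erasure is observed by a second encoder instead of by the decoder. It is never constant, so Corollary \ref{cor:one} applies. The uniform mixture maximizes all three entropies. With $h_b$ the binary entropy function, the region is
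\begin{equation}
R_1\ge R(\lambda),\qquad R_2\ge h_b(\lambda)+1-\lambda,\qquad R_1+R_2\ge\log5+h_b(\lambda)+1-\lambda .
\end{equation}

\section{Computing the region} \label{sec:computing}

When $\mQ$ is a polytope, each $H_D$ is the maximum of a concave function over a polytope, and confusability of two letters is decided by a linear program. The regions $\mR^0_D$ are the hard part. In the following cases they impose no further constraint.

\begin{corollary}\label{cor:single}
We have $\mR^\ast=\mR_{SW}$ in each of these cases:
\begin{enumerate}
\item For every $D$, no two distinct letters of $\mX_D$ are confusable.
\item There is one encoder, and $|\mX_1|=2$ or $|\mY|=2$.
\item There are two encoders with binary alphabets and no side information.
\end{enumerate}
\end{corollary}

Case 1 contains Ahlswede's theorem. If no state makes any $X_i$ constant, then no mixture of states does, and all the sets $\mW_D(a)$ are empty. The triangle of Section \ref{sec:examples} shows that case 2 fails when both alphabets are ternary.

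\begin{IEEEproof}
In case 1, constant maps separate every $D$. For the other cases, suppose that $j$ distinct letters $a\in\mX_D$ have a common element in their sets $\mW_D(a)$. Mixing the corresponding distributions uniformly shows that $H_D\ge\log j$.

If $|\mX_i|=2$, then either $G_i$ has no edge or $H_{\{i\}}=1$. Either way $R_W(G_i)\le H_{\{i\}}$. If $m=1$ and $|\mY|=2$, the sets $\mW_{\{1\}}(a)$ are intervals. Let $j$ be the largest number of them with a common point. Coloring them greedily in order of their left endpoints uses at most $j$ colors, so again $R_W(G_1)\le H_{\{1\}}$. This proves case 2.

In case 3 it remains to treat $D=\{1,2\}$, with $E$ as in the remarks after Theorem \ref{thm:main}. If $|E|\le1$ there is no constraint. If $E$ consists of two points that differ only in coordinate $i$, then $H_{\{i\}}=1$, and encoder $i$ separates $D$ by sending its string. If $E$ consists of two points that differ in both coordinates, then $H_{\{1,2\}}\ge1$. Any nonnegative rates with sum at least $1$ then suffice, since the encoders can send their letters on complementary sets of positions. If $|E|\ge3$, then $H_{\{1\}}=H_{\{2\}}=1$ and both strings can be sent in full.
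\end{IEEEproof}

\section{Concluding Remarks} \label{sec:conclusion}

Theorem \ref{thm:main} shows that lossless coding of arbitrarily varying correlated sources has no difficulty beyond that of zero-error coding. Any progress on the regions $\mR^0_D$ carries over directly.

Two variants remain open. For lookahead $\theta n$, we do not know the region, although the last part of Theorem \ref{thm:main} shows that it approaches $\mR^\ast$ as $\theta\to0$. We have also not treated a switcher with a cost constraint over the block. Confusability is then no longer decided letter by letter, and sphere-packing problems appear.

\appendices

\section{Proof of Theorem \ref{thm:main}} \label{app:main}

Throughout the appendix, logarithms, entropies and rates are to base $3$. Oblivious switchers are available at every lookahead. So it suffices to prove the last assertion of the theorem, and the converse for oblivious switchers. Achievability of $\mR^\ast$ follows from the last assertion by letting $\gamma$ tend to $0$ slowly with $n$.

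\subsection{Two preliminary lemmas}

For a string $\z$ and a set $J$ of positions, let $\nu(\z,J)$ be the vector that counts the occurrences of each letter of $\mZ$ on $J$. Define
\begin{equation}
\Delta(\z,J)=\min_{p\in\mQ}\big\|\nu(\z,J)-|J|\,p\big\|_1 .
\end{equation}
For a switcher with lookahead $\ell$, let $\mF_u=\sigma(U,T_1,\ldots,T_{u+\ell},Z_1,\ldots,Z_u)$ and $\mathbf Z=(Z_1,\ldots,Z_n)$. The first lemma is the martingale estimate of \cite{Berger,PCS}, adapted to a set of positions chosen in the course of the block.

\begin{lemma}[Types on predictable sets]\label{lem:types}
Let $J\subseteq\{u+1,\ldots,n\}$ be $\mF_u$-measurable and let $\kappa=|\mZ|+|\mT|$. For every $\eta>0$,
\begin{equation}
P\big(\Delta(\mathbf Z,J)>\eta+2\ell\big)\le2\kappa\, e^{-\eta^2/(2\kappa^2n)} .
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $J'=\{t\in J:t>u+\ell\}$, so that $\Delta(\mathbf Z,J)\le\Delta(\mathbf Z,J')+2\ell$. Let $n_\tau$ count the $t\in J'$ with $T_t=\tau$. By convexity, $\sum_{t\in J'}q_t=\sum_\tau n_\tau p_\tau$ for some $p_\tau\in\mQ_\tau$. Taking $p=\sum_\tau\alpha(\tau)p_\tau$ gives
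\begin{equation}
\Delta(\mathbf Z,J')\le\sum_{z\in\mZ}\Big|\sum_{t\in J'}\big(\mathbf 1(Z_t=z)-q_t(z)\big)\Big|
+\sum_{\tau\in\mT}\Big|\sum_{t\in J'}\big(\mathbf 1(T_t=\tau)-\alpha(\tau)\big)\Big| .
\end{equation}
Each of the $\kappa$ inner sums is a sum of at most $n$ martingale differences bounded by $1$. For the first kind, use the filtration generated by $U$, all the contexts and the outputs so far. For the second kind, use the fact that the contexts after time $u+\ell$ are IID and independent of $\mF_u$. By Azuma's inequality \cite{Azuma}, such a sum exceeds $\eta/\kappa$ in absolute value with probability at most $2e^{-\eta^2/(2\kappa^2n)}$.
\end{IEEEproof}

\begin{lemma}[One code for all $D$]\label{lem:chain}
Let $(R_1,\ldots,R_m)\in\bigcap_D\mR_D^0$. For every $\gamma>0$ there are a $k$ and maps $\phi_i:\mX_i^k\to\{1,\ldots,M_i\}$ with $\log M_i\le k(R_i+\gamma)$ that separate every $D$.
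\end{lemma}

\begin{IEEEproof}
Call a family of sets $D$ \emph{feasible} if, for every $\gamma>0$, there are maps of these rates that separate all its members. Families with one member are feasible by hypothesis. We show that the union of two feasible families $\mD$ and $\mD'$ is feasible.

Applying maps piece by piece to a longer string preserves both their rates and the sets they separate. So we may take maps $\phi_i$ for $\mD$ and $\phi'_i$ for $\mD'$ with the same length $k$. After enlarging the smaller range, both take values in a cyclic group of order $M_i$, where $\log M_i\le k(R_i+\gamma/2)$. For a string $\x_i$ made of $B$ pieces $\x_i^{(1)},\ldots,\x_i^{(B)}$ of length $k$, form the $B+1$ sums
\begin{equation}
\phi_i(\x_i^{(j)})+\phi_i'(\x_i^{(j+1)}),\qquad j=0,\ldots,B,
\end{equation}
where a term that refers to piece $0$ or $B+1$ is zero. For large $B$ the rates are at most $R_i+\gamma$.

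Consider two distinct confusable strings over $\mX_D$. If $D\in\mD$, let $j$ be the last piece in which they differ. For some $i\in D$, the first terms of the $j$th sums differ and the second terms agree. If $D\in\mD'$, let $j+1$ be the first piece in which they differ. For some $i\in D$, the second terms of the $j$th sums differ and the first terms agree. So the new maps separate every member of $\mD\cup\mD'$.
\end{IEEEproof}

\subsection{Parameters and the hash}

Fix $(R_1,\ldots,R_m)\in\mR^\ast$ and $\gamma>0$. The constants $k,B,\rho,\beta,L$ below are chosen in this order, and none of them depends on $n$.

Take maps $\phi_i$ from Lemma \ref{lem:chain}, repeated if necessary so that $k\ge1/\gamma$. Regard them as maps into $\F_3^{b_i}$, where $b_i=\lceil k(R_i+\gamma)\rceil$. Then
\begin{equation}\label{eqn:slack}
b_i\le k(R_i+2\gamma),\qquad \sum_{i\in D}b_i\ge k(H_D+\gamma)\quad\text{for all }D .
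\end{equation}
Fix an integer $B\ge\max_i(R_i+2\gamma)/\gamma$ and let $N=\lfloor n/(kB)\rfloor$. Cut the first $kBN$ positions into $B$ \emph{frames}, and each frame into $N$ \emph{segments} of length $k$. The fewer than $kB$ letters that remain are sent uncoded. For a string $\x$ in a frame, $\x[s]$ denotes segment $s$, and $\x[{\le}s]$ denotes the first $s$ segments. We assume throughout that $N$ is large.

Let $\mathcal E_i$ be the vector space over $\F_3$ with coordinates indexed by $\{1,\ldots,N\}\times\mX_i^k$. For a string $\x_i$ of $s\le N$ segments, let $e_i(\x_i)\in\mathcal E_i$ have a $1$ at the coordinates $(s',\x_i[s'])$ with $s'\le s$, and $0$ elsewhere. Omitting the index $i$ means taking the tuple over all encoders, so that $\x=(\x_1,\ldots,\x_m)$ and $e(\x)=(e_1(\x_1),\ldots,e_m(\x_m))$.

Let $r=\lceil\rho N\rceil$, and let $\Xi$ be the set of tuples $(\xi_1,\ldots,\xi_m)$ in which each $\xi_i\in\mathcal E_i$ has at most $2r$ nonzero coordinates. The dimension of $\mathcal E_i$ is a constant times $N$. So we can fix $\rho\in(0,1/2)$ small enough that
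\begin{equation}\label{eqn:Xi}
|\Xi|\le3^{\gamma kN/4}.
\end{equation}

Let $K$ be the number of triples $(D,a,a')$ with $a,a'\in\mX_D$. If $a\not\sim_Da'$, then for no $w$ do both $\delta_a\times w$ and $\delta_{a'}\times w$ lie in $\mQ$. By compactness there is a $\sigma>0$ such that
\begin{equation}\label{eqn:sigma}
\max\big\{\mathrm{dist}(\delta_a\times w,\mQ),\ \mathrm{dist}(\delta_{a'}\times w,\mQ)\big\}\ge\sigma
\quad\text{for all }D,\ a\not\sim_Da'\text{ and }w,
\end{equation}
where distances are in the $\ell_1$ norm. This includes the case $a=a'$ with $\mW_D(a)=\emptyset$.

A string over $\mZ$ of $s$ segments, $0\le s\le N$, is \emph{typical} if $\Delta\le\beta N$ on the set of all its positions. A frame is \emph{admissible} if its first $s$ segments form a typical string for every $s$. We fix $\beta>0$ so small that
\begin{equation}\label{eqn:beta}
\beta<\sigma\rho/K
\end{equation}
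and that, for every $D$ and $s$,
\begin{equation}\label{eqn:count}
\text{at most }3^{kN(H_D+\gamma/4)}\text{ typical strings of $s$ segments have any given }\z_{-D}.
\end{equation}
To see that (\ref{eqn:count}) can be met, extend $p\mapsto H_p(X_D|Z_{-D})$ to a function $F_D$, homogeneous of degree one, on nonnegative vectors of mass at most $1$. This function is uniformly continuous. If $\nu$ is the count vector of a typical string, then $\nu/(kN)$ is within $\beta$ of $(s/N)p$ for some $p\in\mQ$. So $F_D(\nu/(kN))\le H_D+\gamma/8$ when $\beta$ is small. The number of strings with given $\nu$ and $\z_{-D}$ is zero or a product of multinomial coefficients, and is at most $3^{kNF_D(\nu/(kN))}$. There are at most $(kN+1)^{|\mZ|}$ count vectors, and (\ref{eqn:count}) follows.

For $0\le s\le N$ and $\y\in\mY^{ks}$, define
\begin{equation}
V(\y)=\{e(\x)+\xi:\ (\x,\y)\text{ is typical},\ \xi\in\Xi\}.
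\end{equation}

\begin{lemma}[Bounded lists]\label{lem:list}
There is a constant $L$ such that, for all large $N$, there are linear maps $A_i:\mathcal E_i\to\F_3^{Nb_i}$ with the following property. For every $s$, every $\y\in\mY^{ks}$ and every tuple $c=(c_1,\ldots,c_m)$, at most $L$ elements $v\in V(\y)$ satisfy $Av=c$, that is, $A_iv_i=c_i$ for all $i$.
\end{lemma}

\begin{IEEEproof}
Suppose the components $v_i$ with $i\notin D$ are given. For each $\xi\in\Xi$ they determine the strings $\x_i$ with $i\notin D$. By (\ref{eqn:Xi}) and (\ref{eqn:count}), at most $3^{kN(H_D+\gamma/2)}$ elements of $V(\y)$ have these components.

Call a sequence $v^1,\ldots,v^d$ in $V(\y)$ \emph{growing} if all the sets
\begin{equation}
D_l=\big\{i:\ v_i^l\notin\mathrm{span}(v_i^1,\ldots,v_i^{l-1})\big\},\qquad l=1,\ldots,d,
\end{equation}
are nonempty. Choose the $A_i$ independently and uniformly at random. For each $i$, the vectors $v_i^l$ with $i\in D_l$ are linearly independent, so their images are independent and uniform. By (\ref{eqn:slack}), a given growing sequence consists of solutions of $Av=c$ with probability at most $\prod_l3^{-kN(H_{D_l}+\gamma)}$.

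Given $v^1,\ldots,v^{l-1}$, there are at most $2^m$ choices of $D_l$. There are then at most $3^{dm}$ choices of the components of $v^l$ outside $D_l$, and at most $3^{kN(H_{D_l}+\gamma/2)}$ choices of the rest. The expected number of growing sequences of $d$ solutions is thus at most
\begin{equation}
\big(2^m\,3^{dm}\,3^{-\gamma kN/2}\big)^d .
\end{equation}
The number of triples $(s,\y,c)$ is at most $3^{CN}$ for a constant $C$. Fix an integer $d>2C/(\gamma k)$. For large $N$, the union bound gives maps $A_i$ for which no triple has a growing sequence of $d$ solutions.

For these maps and any triple, take a longest growing sequence of solutions, possibly empty. It has fewer than $d$ terms. Since it cannot be extended, the $i$th component of every solution lies in the span of the $i$th components of its terms. So there are at most $L=3^{dm}$ solutions.
\end{IEEEproof}

\subsection{Achievability for the coder}

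\paragraph{Encoders}
For a frame $\x_i$, let
\begin{equation}
\Phi_i(\x_i)=\big(\phi_i(\x_i[1]),\ldots,\phi_i(\x_i[N])\big),\qquad h_i(\x_i)=A_ie_i(\x_i).
\end{equation}
Both lie in $\F_3^{Nb_i}$. We also use a short tag $g_i(\x_i)$, chosen so that distinct frames with the same tag differ in more than $r$ segments. If two frames differ in at most $r$ segments, then their images under $e_i$ differ in at most $2r$ coordinates. Greedy coloring therefore gives such a tag with at most $|\Xi|$ values.

Let $\z^{(j)}=(\x^{(j)},\y^{(j)})$ be the $j$th frame of the source. Encoder $i$ sends the tags of its $B$ frames and the $i$th components of
\begin{equation}\label{eqn:sums}
c^{(j)}=\Phi(\x^{(j)})+h(\x^{(j+1)}),\qquad j=0,\ldots,B,
\end{equation}
where a term that refers to frame $0$ or $B+1$ is zero. By (\ref{eqn:slack}) and (\ref{eqn:Xi}), its rate is at most
\begin{equation}
(1+1/B)(R_i+2\gamma)+\gamma/4+o(1)\le R_i+4\gamma .
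\end{equation}

\paragraph{Forward pass}
Let $S_0=\{0\}$. For $j=1,\ldots,B$, the decoder forms
\begin{align}
\Lambda_j&=\big\{(\x',\y^{(j)})\text{ admissible}:\ h(\x')\in c^{(j-1)}-S_{j-1}\big\},\\
S_j&=\big\{\Phi(\x'):\ (\x',\y^{(j)})\in\Lambda_j\big\}.
\end{align}
The map $e$ is injective, and $e(\x')\in V(\y^{(j)})$ for every member of $\Lambda_j$. Lemma \ref{lem:list} gives $|\Lambda_j|\le L|S_{j-1}|$, and so $|S_j|\le|\Lambda_j|\le L^j$. If all the true frames are admissible, then $\z^{(j)}\in\Lambda_j$ for every $j$, by induction and (\ref{eqn:sums}). Note also that $\Lambda_j$ and $S_j$ are functions of the first $j$ frames of the source.

\paragraph{Pairwise tests}
Two distinct frames $\z=(\x,\y)$ and $\z'=(\x',\y)$ are \emph{rivals} if $\Phi(\x)=\Phi(\x')$ and $g(\x)=g(\x')$. Rivals differ in more than $r$ segments. Their \emph{tail} consists of the last $r$ segments in which they differ. For a segment $s'$ of the tail, let $D(s')=\{i:\x_i[s']\ne\x_i'[s']\}$. For each triple $(D,a,a')$, define the \emph{test set}
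\begin{equation}
J_{D,a,a'}(\z,\z')=\big\{t:\ t\text{ lies in a tail segment $s'$ with }D(s')=D,\ \ x_{D,t}=a,\ \ x'_{D,t}=a'\big\}.
\end{equation}
We say that $\z$ \emph{passes against} $\z'$ if $\Delta(\z,J)\le\beta N$ for each of these $K$ sets $J$.

\begin{lemma}[At most one winner]\label{lem:duel}
Two rivals cannot both pass against each other.
\end{lemma}

\begin{IEEEproof}
Let $s'$ be a tail segment and $D=D(s')$. The strings $\x_D[s']$ and $\x_D'[s']$ are distinct and have the same images under all the $\phi_i$, $i\in D$. These maps separate $D$, so the two strings are not confusable. Hence $x_{D,t}\not\sim_Dx'_{D,t}$ at some position $t$ of the segment.

There are $r$ tail segments. So for some triple with $a\not\sim_Da'$, the set
\begin{equation}
J=J_{D,a,a'}(\z,\z')=J_{D,a',a}(\z',\z)
\end{equation}
has at least $r/K$ elements. On $J$ the two frames have the same components in $\mZ_{-D}$. Their types on $J$ are therefore $\delta_a\times w$ and $\delta_{a'}\times w$ for a common $w$. By (\ref{eqn:sigma}) and (\ref{eqn:beta}), one of $\Delta(\z,J)$ and $\Delta(\z',J)$ is at least $\sigma r/K>\beta N$.
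\end{IEEEproof}

\paragraph{Backward pass}
The decoder treats the frames in the order $j=B,\ldots,1$. It subtracts from $c^{(j)}$ the hash of its estimate of frame $j+1$, or nothing if $j=B$. If that estimate is correct, the result is $\Phi(\x^{(j)})$. It keeps the members of $\Lambda_j$ that have this value of $\Phi$ and the received tags. Any two of them are rivals. It outputs the one that passes against all the others, which is unique by Lemma \ref{lem:duel} if it exists. Otherwise it declares an error.

\paragraph{Error probability}
We identify positions in a frame with the corresponding times in the block. The next lemma is the main step.

\begin{lemma}[The test sets are predictable]\label{lem:predict}
Let $1\le j\le B$, $0\le s<N$ and $u=k((j-1)N+s)$. There is a family $\mJ_{j,s}$ of at most $KL^B$ subsets of $\{u+1,\ldots,n\}$, determined by $Z_1,\ldots,Z_u$, with the following property. If $\z'\in\Lambda_j$ is a rival of $\z^{(j)}$ and their tail begins with segment $s+1$, then every test set $J_{D,a,a'}(\z^{(j)},\z')$ belongs to $\mJ_{j,s}$.
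\end{lemma}

\begin{IEEEproof}
Write $\z^{(j)}=(\x,\y)$. Let $O=\Phi(\x^{(j-1)})-S_{j-1}$, which is $\{0\}$ if $j=1$. This set has at most $L^{j-1}$ elements and is determined by the first $j-1$ frames. Define
\begin{equation}
\Gamma=\big\{v\in V(\y[{\le}s]):\ Av\in O+Ae(\x[{\le}s])\big\}.
\end{equation}
Then $\Gamma$ is determined by $Z_1,\ldots,Z_u$, and $|\Gamma|\le L^j$ by Lemma \ref{lem:list}.

Let $\z'=(\x',\y)$ be as in the statement. By (\ref{eqn:sums}) and the definition of $\Lambda_j$, we have $h(\x')-h(\x)\in O$. Let $\xi$ be obtained from $e(\x')-e(\x)$ by setting the coordinates of the first $s$ segments to zero. The frames differ in exactly $r$ of the later segments, so $\xi\in\Xi$. Since $\z'$ is admissible,
\begin{equation}
v=e(\x'[{\le}s])+\xi
\end{equation}
lies in $V(\y[{\le}s])$. Also $v=e(\x')-e(\x)+e(\x[{\le}s])$, so $Av=h(\x')-h(\x)+Ae(\x[{\le}s])$. Hence $v\in\Gamma$.

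The test sets can be read from $v$. In a segment $s'>s$, the component $v_i$ is zero if $\x_i[s']=\x_i'[s']$. Otherwise it has a single $1$, at $(s',\x_i'[s'])$, and a single $-1$, at $(s',\x_i[s'])$. Since $1\ne-1$ in $\F_3$, the vector $v$ determines the tail, the sets $D(s')$, and the ordered pair of strings $(\x_{D(s')}[s'],\x'_{D(s')}[s'])$ in each tail segment. These determine the $K$ test sets.

Let $\mJ_{j,s}$ consist of the sets read in this way from all $v\in\Gamma$ that have the form just described in the segments after $s$.
\end{IEEEproof}

Consider the event that $\Delta(\mathbf Z,J)\le\beta N$ whenever $J$ consists of the first $s$ segments of a frame for some $s$, and whenever $J$ belongs to one of the families $\mJ_{j,s}$. On this event every true frame is admissible, and so lies in its list. By Lemma \ref{lem:predict} it passes against each of its rivals in that list. Backward induction on $j$ shows that every frame is decoded correctly.

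List each family $\mJ_{j,s}$ in a fixed order, padded with empty sets to length $KL^B$. The event then concerns $BN(1+KL^B)$ sets, and Lemma \ref{lem:types} applies to each of them. Take $\eta=\beta N/2$. For every switcher with lookahead at most $\beta N/4$,
\begin{equation}
P(\text{error})\le2\kappa BN(1+KL^B)\,e^{-\beta^2N^2/(8\kappa^2n)} .
\end{equation}
Since $N\ge n/(2kB)$ for large $n$, this bound decays exponentially in $n$, and the permitted lookahead is linear in $n$. As $\gamma$ was arbitrary, the last assertion of the theorem is proved.

\subsection{Achievability for the switcher}

Suppose that $(R_1,\ldots,R_m)$ is $\eps$-achievable against oblivious switchers, with $\eps<1/2$. Fix a corresponding sequence of codes and a set $D$.

First let the switcher produce an IID source whose distribution $p\in\mQ$ attains $H_D$. For each $\z_{-D}$, at most $\prod_{i\in D}M_i$ strings $\x_D$ are decoded correctly. Hence, for every $\gamma>0$, the probability of correct decoding is at most
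\begin{equation}
P\Big(\prod_{t=1}^np(X_{D,t}\mid Z_{-D,t})>3^{-n(H_D-\gamma)}\Big)+3^{-n(H_D-\gamma)}\prod_{i\in D}M_i .
\end{equation}
The first term tends to $0$ by the law of large numbers. If $\sum_{i\in D}R_i<H_D$, the second term also tends to $0$ for small $\gamma$, which is a contradiction. So the rate vector lies in $\mR_{SW}$.

Next suppose that the encoders of length $n$ do not separate $D$. Then two distinct confusable strings $\x_D$ and $\x_D'$ receive the same messages from the encoders in $D$. For each $t$, choose $w_t\in\mW_D(x_{D,t})\cap\mW_D(x'_{D,t})$. Consider the two oblivious switchers with
\begin{equation}
p_t=\delta_{x_{D,t}}\times w_t\qquad\text{and}\qquad p_t'=\delta_{x'_{D,t}}\times w_t .
\end{equation}
The input of the decoder has the same distribution under both, while the correct output contains $\x_D$ under the first and $\x_D'$ under the second. One of the two error probabilities is therefore at least $1/2$. Since $\eps<1/2$, the encoders must separate $D$ for all large $n$, and the rate vector lies in $\mR^0_D$. This completes the proof of Theorem \ref{thm:main}.

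\end{document}
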